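\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\bi}{\mathbf i}
\newcommand{\ehk}{e_{\mathrm{HK}}}
\DeclareMathOperator{\frk}{frk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Grass}{Grass}

\begin{document}

\title[Frobenius pushforwards and Schubert varieties]{Gelfand--Tsetlin patterns, Frobenius pushforwards, and Schubert varieties}
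\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for all large primes $p$, the Frobenius pushforward of the structure sheaf of a Schubert variety in a Grassmannian is a direct sum of reductions of finitely many sheaves defined in characteristic zero. The multiplicities are binomial coefficients in $p$. The same holds for the homogeneous coordinate ring. We deduce that the Hilbert--Kunz multiplicity and the $F$-signature at every torus-fixed point converge to rational numbers as $p\to\infty$, and we express the limits as sums over words attached to a skew Young diagram. The rings covered include the generic determinantal rings for minors of every size and the Pl\"ucker algebras of all Grassmannians. The proof places Gelfand--Tsetlin patterns on an abacus with $p$ runners and shows that empty runners can be removed.
\end{abstract}

\maketitle
\tableofcontents

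\section{Introduction}

This paper applies Gelfand--Tsetlin theory to the singularities of Schubert varieties in prime characteristic. Let $X^w\subset\Grass(d,n)$ be a Schubert variety of dimension $D$, regarded as a scheme over $\Z$. Let $(R_p,\fm)$ be the local ring of its reduction modulo $p$ at a torus-fixed point $v$. The ordinary powers of $\fm$ are well understood: the Hilbert series and the multiplicity are computed by excited Young diagrams (see Graham and Kreiman \cite{GK} and the references there). Much less is known about the Frobenius powers of $\fm$ and the modules $F^e_*R_p$. These define the Hilbert--Kunz multiplicity $\ehk(R_p)$ and the $F$-signature $s(R_p)$. Such invariants generally depend on $p$, and it is a long-standing question whether they converge as $p\to\infty$; see \cite{BLM}, \cite{Smi}.

Our main result, Theorem \ref{t.main}, is that for large $p$ the Frobenius pushforward of $\cO_{X^w}$ is built from one finite list of sheaves, independent of $p$, each repeated a binomial number of times. The summands that occur most often are sheaves $\cM_\bi$ indexed by words $\bi$. These words are the rearrangements of the diagonal labels of the $D$ boxes outside the Young diagram of $w$. It follows (Corollary \ref{c.limits}) that the length of $R_p/\fm^{[p]}$ and the free rank of $F_*R_p$ are polynomials in $p$ for large $p$, and that
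\[
\lim_{p\to\infty}\ehk(R_p)=\frac1{D!}\sum_\bi\mu(\cM_{\bi,v}),\qquad
\lim_{p\to\infty}s(R_p)=\frac1{D!}\sum_\bi\frk(\cM_{\bi,v}).
\]
Here $\mu$ is the number of generators and $\frk$ is the free rank, both taken in characteristic zero. In particular both limits exist and are rational for every generic determinantal ring. The same is true at the vertex of the cone over $X^w$.

Convergence was known for toric rings, where the invariants do not depend on $p$. This covers the minors of size two, for which there are explicit formulas \cite{EY}, \cite{MS}, \cite{Sin}. The limit Hilbert--Kunz multiplicity also exists for cones over curves \cite{Tri} and for diagonal hypersurfaces \cite{GM}. Raedschelders, \v Spenko and Van den Bergh \cite{RSV} decomposed the Frobenius pushforwards of the Pl\"ucker algebra of $\Grass(2,n)$. To our knowledge, convergence was not known for general determinantal rings or Pl\"ucker algebras.

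Two ideas in the proof come from modular representation theory. One is to split a lattice by the residues of a commutative subalgebra and discard the unit factors in a seminormal form. This is due to Brundan and Kleshchev \cite{BK} and Hu and Mathas \cite{HM}, and Webster \cite{Web} used it for Gelfand--Tsetlin subalgebras in characteristic $p$. The other is to compare primes by removing empty runners from an abacus, as James and Mathas \cite{JM} did for decomposition numbers. We combine these with the fact that Schubert ideals in a Grassmannian are spanned by Gelfand--Tsetlin vectors. Section \ref{ss.previous} makes a further comparison.

The scope of the results should be stated clearly. The limits are computed by a finite procedure in characteristic zero, but we do not obtain a closed formula for them. We do not determine $\ehk(R_p)$ or $s(R_p)$ for an individual prime, and we do not treat isotropic Grassmannians.

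We now describe the sections. Section \ref{s.background} recalls the two invariants and shows that a decomposition independent of $p$ forces them to converge. Section \ref{s.abacus} constructs a characteristic zero model for a polynomial ring viewed as a module over its $p$-th powers, compatible with the Gelfand--Tsetlin basis. Section \ref{s.grass} applies the model to Schubert varieties.

\section{Frobenius pushforwards, Hilbert--Kunz multiplicities and $F$-signatures}\label{s.background}

\subsection{Generators and free summands}
Let $(R,\fm)$ be a Noetherian local ring and $M$ a finitely generated module. Write $\mu(M)=\dim M/\fm M$, and let $\frk(M)$ be the largest rank of a free summand of $M$. Thus $\frk(M)$ is the rank of the pairing $M\times\Hom(M,R)\to R/\fm$. Both functions are additive on direct sums. If $M\to M'$ has cokernel $C$, then
\begin{equation}\label{e.coker}
\mu(M')\le\mu(M)+\mu(C),\qquad \frk(M')\le\frk(M)+\mu(C).
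\end{equation}
For the second inequality, take a surjection $M'\to R^a$ and note that the image of $M$ in $(R/\fm)^a$ has codimension at most $\mu(C)$.

Now let $R$ be a domain of dimension $D$, essentially of finite type over $\F_p$, with residue field $\F_p$. The module $F^e_*M$ is $M$ with $r\in R$ acting as $r^{p^e}$. Put
\[
\mu_e(M)=\mu(F^e_*M)=\operatorname{length}(M/\fm^{[p^e]}M),\qquad a_e(M)=\frk(F^e_*M).
\]
The \textbf{Hilbert--Kunz multiplicity} \cite{Mon} and the \textbf{$F$-signature} \cite{HL}, \cite{Tuc} are
\[
\ehk(R)=\lim_{e\to\infty}\mu_e(R)/p^{eD},\qquad s(R)=\lim_{e\to\infty}a_e(R)/p^{eD}.
\]

\subsection{Decompositions independent of the prime}
The estimate in the next proposition is of a known kind (compare \cite{Tuc}, \cite{Smi}). Under our hypothesis it has a short proof.

\begin{Prop}\label{p.limit}
Let $R$ be a finitely generated $\Z$-algebra and a domain, such that $R\otimes\Q$ and all $R/pR$ are domains of dimension $D\ge1$. Let $\fm$ be the kernel of a homomorphism $R\to\Z$, and let $R_p=(R/pR)_\fm$. Suppose there are finitely many finitely generated $R$-modules $M_\sigma$ and polynomials $n_\sigma$ such that
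\[
F_*(R/pR)\cong\bigoplus_\sigma(M_\sigma/pM_\sigma)^{\oplus n_\sigma(p)}
\]
for all large $p$. Let $M_\sigma^0=(M_\sigma\otimes\Q)_\fm$. Then for large $p$,
\begin{align*}
\mu_1(R_p)&=\sum_\sigma n_\sigma(p)\,\mu(M^0_\sigma),& \ehk(R_p)&=\mu_1(R_p)/p^D+O(1/p),\\
a_1(R_p)&=\sum_\sigma n_\sigma(p)\frk(M^0_\sigma),& s(R_p)&=a_1(R_p)/p^D+O(1/p).
\end{align*}
\end{Prop}

\begin{proof}
By generic freeness, $\Hom(M_\sigma,R)$ commutes with reduction modulo large $p$. The number of generators and the free rank at $\fm$ are therefore given by ranks of fixed integer matrices. These ranks are the same modulo large $p$ as over $\Q$, which proves the formulas on the left.

Let $r_\sigma$ be the rank of $M_\sigma$. Choose maps $R^{r_\sigma}\to M_\sigma$ and $M_\sigma\to R^{r_\sigma}$ that are generically isomorphisms. Choose $0\ne f\in R$ which kills all their cokernels and after whose inversion they are isomorphisms. Below, $C$ denotes constants independent of $p$ and $e$. By generic freeness of $\operatorname{gr}_\fm(R/fR)$, the Hilbert--Samuel function of $R_p/fR_p$ is independent of large $p$. If $\fm$ has $\kappa$ generators, then $\fm^{\kappa p^e}\subset\fm^{[p^e]}$. Hence $\mu_e(R_p/fR_p)\le Cp^{e(D-1)}$. Let $b_e$ be either $\mu_e$ or $a_e$. Applying \eqref{e.coker} to the pushforwards of our maps gives
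\[
|b_e(M_\sigma\otimes R_p)-r_\sigma b_e(R_p)|\le Cp^{e(D-1)}.
\]
We have $\sum n_\sigma(p)r_\sigma=p^D$, and every nonzero summand of $F_*R_p$ has positive rank. Since $b_{e+1}(R_p)=b_e(F_*R_p)$, it follows that
\[
\left|\frac{b_{e+1}(R_p)}{p^{(e+1)D}}-\frac{b_e(R_p)}{p^{eD}}\right|\le\frac C{p^e}.
\]
Summing over $e\ge1$ proves the formulas on the right.
\end{proof}

\section{Gelfand--Tsetlin patterns and the abacus}\label{s.abacus}

Fix integers $1\le d<n$ and $\beta\ge2$, and put $N=n+d$. Let $S=\Z[x_{ab}]$ be the polynomial ring on the entries of an $n\times d$ matrix. In this section $p$ is a prime larger than a constant depending only on $d,n,\beta$, and $J=\beta p$.

\subsection{Patterns and the polynomial ring}
A \textbf{pattern} is an integer array $\Lambda=(\lambda_{ki})_{1\le i\le k\le N}$ whose row $N$ is $(J^d,0^n)$, and for which the numbers $l_{ki}=\lambda_{ki}+N-i$ satisfy
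\begin{equation}\label{e.interlace}
l_{k+1,i}\ge l_{ki}>l_{k+1,i+1}.
\end{equation}
Let $L$ be the irreducible $\gl_N(\Q)$-module of highest weight $(J^d,0^n)$. Let $U$ be the subring of the enveloping algebra generated by the matrix units $E_{ab}$, without divided powers. We use the following form of the Gelfand--Tsetlin theorem \cite[Section 2]{Mol}.

The module $L$ has a basis $\xi_\Lambda$ indexed by the patterns. The vector $\xi_\Lambda$ lies in the $\gl_k$-isotypic component whose highest weight is row $k$ of $\Lambda$, and $E_{11}+\dots+E_{kk}$ acts on it by the sum of that row. There are elements of $U$, central in the enveloping algebra of $\gl_k$, which act on $\xi_\Lambda$ by the elementary symmetric functions of $l_{k1},\dots,l_{kk}$. They come from the Capelli determinant, and we call them the \textbf{Capelli elements}. Finally,
\begin{equation}\label{e.GT}
\begin{split}
E_{k,k+1}\xi_\Lambda&=-\sum_i\frac{\prod_j(l_{ki}-l_{k+1,j})}{\prod_{j\ne i}(l_{ki}-l_{kj})}\,\xi_{\Lambda+(k,i)},\\
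E_{k+1,k}\xi_\Lambda&=\sum_i\frac{\prod_j(l_{ki}-l_{k-1,j})}{\prod_{j\ne i}(l_{ki}-l_{kj})}\,\xi_{\Lambda-(k,i)}.
\end{split}
\end{equation}
Here $\Lambda\pm(k,i)$ is obtained by changing $\lambda_{ki}$ by $\pm1$, and an array which is not a pattern contributes zero.

Let $\Lambda_0$ be the pattern with $\lambda_{ki}=J$ for $i\le k-n$ and all other entries zero. Then $\xi_0=\xi_{\Lambda_0}$ is the lowest weight vector. Let $S$ act on $L$ by $x_{ab}=E_{a,n+b}$; these operators commute.

\begin{Lem}\label{l.poly}
The map $S\to L$, $f\mapsto f\xi_0$, is $\gl_n$-equivariant and has image $U\xi_0$. It is injective in degrees at most $J$. The degree of $\xi_\Lambda$ is the sum of row $n$ of $\Lambda$.
\end{Lem}

\begin{proof}
The vector $\xi_0$ has weight $(0^n,J^d)$. It is killed by $\gl_n$, and the matrix units other than the $x_{ab}$ send it into $\Z\xi_0$. This gives equivariance, and the Poincar\'e--Birkhoff--Witt theorem gives the image. Degree is measured by $E_{11}+\dots+E_{nn}$.

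Row $n$ of a pattern is a partition $\kappa$ with at most $d$ parts and $\kappa_1\le J$. Given $\kappa$, the rows $k<n$ form a pattern for $\gl_n$ with top row $\kappa$. In the rows $k>n$, the entries with $k-n<i\le d$ form a pattern for $\gl_d$ with top row $\kappa$, and the other entries are forced. By Cauchy's formula, $S\otimes\Q$ and $L$ have the same dimension in each degree at most $J$.
\end{proof}

Put $\cL=\Z_p\otimes U\xi_0$, a lattice in $\Q_p\otimes L$. Let $\cU$ be the image of $\Z_p\otimes U$ in $\operatorname{End}(\cL)$. It is a finitely generated $\Z_p$-module, so all its submodules are $p$-adically closed. Since $x_{ab}^p$ is central in $U/pU$,
\begin{equation}\label{e.central}
x_{ab}^p\text{ commutes with }\cU\text{ on }\cL/p\cL.
\end{equation}

\subsection{Profiles and types}
Write $l_{ki}=ph+r$ with $0\le r<p$, so that $0\le h\le\beta$. We picture this entry as a \textbf{bead} of color $k$ at height $h$ on runner $r$. Let $H_k(r)$ be the set of heights of the beads of color $k$ on runner $r$. The \textbf{profile} $\chi$ of $\Lambda$ is the array of numbers $\#H_k(r)$. Let $\cL_\chi$ be the intersection of $\cL$ with the span of the $\xi_\Lambda$ of profile $\chi$.

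Call runner $r$ \textbf{essential} if $r<N$ or if it carries a bead. The \textbf{type} $\tau$ of $\chi$ is obtained by deleting the inessential runners and keeping the order of the others. Inessential runners can only stand in the \textbf{gaps} of $\tau$, that is, after runner $N-1$ or after a later essential runner. The \textbf{marked type} $\sigma$ of $\chi$ is its type together with the set of gaps that contain an inessential runner.

The conditions \eqref{e.interlace} only compare the pairs $(h,r)$ lexicographically. The beads of color $N$ have fixed heights on fixed runners $r<N$. Deleting the inessential runners therefore identifies the patterns of profile $\chi$ with a finite set $\Pi_\tau$ which depends only on $\tau$, and not on $\chi$ or $p$. In this way we regard $\cL_\chi$ as a lattice in $\Q_p^{\Pi_\tau}$.

There are finitely many marked types, and they are the same for all large $p$. If $\sigma$ has $\ell$ essential runners and $g\ge1$ marked gaps, the number of profiles of marked type $\sigma$ is
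\begin{equation}\label{e.count}
n_\sigma(p)=\binom{p-\ell-1}{g-1}.
\end{equation}
Let $\chi_0$ and $\tau_0$ be the profile and type of $\Lambda_0$. We grade $\Pi_\tau$ by $\delta\in\Z^{N-1}$, where $\delta_k$ is the total height of the beads of color $k$ minus the corresponding number for $\Lambda_0$.

\subsection{Removing empty runners}
We define two kinds of \textbf{elementary operators}. Each is attached to a profile $\chi$, a color $k$ and a runner $r$, and is zero on the other profiles. A \textbf{multiplier} scales $\xi_\Lambda$ by an elementary symmetric function of the numbers $ph$, $h\in H_k(r)$. The multiplier of degree zero is the projection $P_\chi$. A \textbf{move}, for $k<N$, is one of the operators
\begin{equation}\label{e.move}
\Theta^\pm\xi_\Lambda=\sum_{h\in H_k(r)}\frac{\prod_{h'\in H_{k\pm1}(r)}p(h-h')}{\prod_{h'\in H_k(r)\setminus\{h\}}p(h-h')}\,\xi_{\Lambda^\pm(h)},
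\end{equation}
where $\Lambda^\pm(h)$ is obtained by changing the number $ph+r$ in row $k$ by $\pm1$. Write $\Theta^\pm[\psi]$ for the same operator with the term for $h$ multiplied by $\psi(ph)$.

\begin{Lem}\label{l.generate}
The elementary operators lie in $\cU$ and generate it as a $\Z_p$-algebra. The operators $\Theta^\pm[y^m]$, $m\ge0$, lie in $\cU$. Moreover $\cL=\bigoplus_\chi\cL_\chi$.
\end{Lem}

\begin{proof}
Let $\Gamma\subset\cU$ be generated by the Capelli elements. It is a finite $\Z_p$-algebra of functions on the patterns, and two patterns define the same maximal ideal exactly when they have the same profile. So $\Gamma$ contains the $P_\chi$, and each $\Gamma P_\chi$ is a complete local ring. This gives the last assertion. By Hensel's lemma, the factorization
\[
\prod_i(u-l_{ki})=\prod_r\ \prod_{h\in H_k(r)}(u-r-ph)
\]
into one factor for each $r$ is defined over $\Gamma P_\chi$. Hence the multipliers lie in $\Gamma$ and generate it.

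Let $\chi'$ be the profile reached by the move $\Theta^+$. Separating in \eqref{e.GT} the beads on runner $r$ from the others gives
\[
P_{\chi'}E_{k,k+1}P_\chi=\Theta^+[\psi_0],\qquad
\psi_0(y)=-\frac{\prod_{l_{k+1,j}\not\equiv r}(r+y-l_{k+1,j})}{\prod_{l_{kj}\not\equiv r}(r+y-l_{kj})}.
\]
Here $\psi_0$ is a unit of $(\Gamma P_\chi)[[y]]$, whose coefficients are evaluated at the pattern to which the operator is applied. Let $Y\in\Gamma$ be the function $\sum_{h\in H_k(r)}ph$, on all profiles. For every $\psi$,
\[
\Theta^+[y\psi]=\Theta^+[\psi]Y-Y\Theta^+[\psi].
\]
Power series in $ph$ converge $p$-adically. Therefore any subalgebra of $\cU$ which contains $\Gamma$ and $\Theta^+[\psi]$ for one unit $\psi$ contains $\Theta^+[\psi]$ for all $\psi$. Taking the unit $\psi_0$ shows that $\Theta^+[y^m]\in\cU$. Taking the unit $1$ shows that the elementary operators generate $E_{k,k+1}$. The same argument applies to $\Theta^-$ and $E_{k+1,k}$. These operators and the $E_{kk}\in\Gamma$ generate $\cU$.
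\end{proof}

\begin{Lem}\label{l.translate}
If $\chi$ and $\chi'$ have the same type $\tau$, the identity map of $\Q_p^{\Pi_\tau}$, viewed as an operator from profile $\chi$ to profile $\chi'$, lies in $\cU$. In particular $\cL_\chi=\cL_{\chi'}$ in $\Q_p^{\Pi_\tau}$.
\end{Lem}

\begin{proof}
It suffices to transfer all the beads from runner $r$ to an empty runner $r+1$, and back again, where $N\le r<p-1$.

Move the colors forward in decreasing order. When color $k$ is moved, runner $r$ has no bead of color $k+1$, and runner $r+1$ has no bead of color $k-1$. So each single step preserves \eqref{e.interlace}, and the numerator in \eqref{e.move} is $1$. If $m$ beads of color $k$ are to be moved, apply $\Theta^+[y^{m-1}]$, then $\Theta^+[y^{m-2}]$, and so on. All orders of moving these beads give the same pattern. Its coefficient is $1$, by induction on $m$ and the identity
\[
\sum_{i=1}^m\frac{y_i^{m-1}}{\prod_{j\ne i}(y_i-y_j)}=1.
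\]
To return, use $\Theta^-$ in the same way, with the colors in increasing order.
\end{proof}

\subsection{A model in characteristic zero}\label{ss.model}
Each elementary operator has the form $p^e\theta$, where $e\in\Z$ and $\theta:\Q^{\Pi_\tau}\to\Q^{\Pi_{\tau'}}$ is obtained by omitting the factors $p$ from its definition. The entries of $\theta$ lie in $\Z[1/\beta!]$. The data $(\tau',e,\theta)$ are determined by the marked type, the essential runner, the color, and the degree or sign. We thus obtain a finite list of pairs $(e,\theta)$, called \textbf{arrows}, which is independent of $p$.

A \textbf{path} is a composable sequence of arrows starting at $\tau_0$. Its \textbf{exponent} is the sum of the integers $e$. Its \textbf{vector} is the image of $\xi_0$ under the product of the matrices $\theta$. Let $V^e_\tau\subset\Q^{\Pi_\tau}$ be the span of the vectors of the paths which end at $\tau$ and have exponent at most $e$.

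\begin{Lem}\label{l.lattice}
We have $V^e_\tau=0$ for $e\ll0$ and $V^e_\tau=\Q^{\Pi_\tau}$ for $e\gg0$. For large $p$ and every profile $\chi$ of type $\tau$,
\begin{equation}\label{e.lattice}
\cL_\chi=\sum_ep^e\,\Z_p\cdot(V^e_\tau\cap\Z^{\Pi_\tau}).
\end{equation}
\end{Lem}

\begin{proof}
Every product of elementary operators applied to $\xi_0$ is zero or gives a path. Conversely, by Lemma \ref{l.translate}, every path ending at $\tau$ is realized by an element of $\cU$ from $\chi_0$ to $\chi$. Since $\cL=\cU\xi_0$, Lemma \ref{l.generate} shows that
\begin{equation}\label{e.paths}
\cL_\chi\text{ is spanned over }\Z_p\text{ by the elements }p^eu,
\end{equation}
where $e$ and $u$ are the exponent and vector of a path ending at $\tau$. In particular the filtration is exhaustive.

The spaces $W_\tau=\bigcap_eV^e_\tau$ are preserved by all the matrices $\theta$. The matrices of the multipliers separate the elements of $\Pi_\tau$, so each $W_\tau$ is a coordinate subspace. Fix $p$, and let $W\subset L$ be the sum of the corresponding subspaces over all profiles. The coefficients in \eqref{e.GT} and \eqref{e.move} differ by nonzero factors, so $W$ is a $\gl_N$-submodule. If $W\ne0$ then $W=L$, so $\xi_0\in V^{-1}_{\tau_0}$. By \eqref{e.paths} this gives $p^{-1}\xi_0\in\cL$ for all large $p$. But the degree zero part of $\cL$ is $\Z_p\xi_0$. Hence all $W_\tau$ vanish, and the filtrations are finite.

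The vectors of paths are $p$-integral for $p>\beta$. Each of the finitely many groups $V^e_\tau\cap\Z^{\Pi_\tau}$ is spanned by such vectors, of exponent at most $e$, after inverting finitely many primes. Thus \eqref{e.paths} implies \eqref{e.lattice}.
\end{proof}

Define a free abelian group
\[
G_\tau=\bigoplus_e\,(V^e_\tau\cap\Z^{\Pi_\tau})/(V^{e-1}_\tau\cap\Z^{\Pi_\tau}).
\]
It is graded by $\delta$, because the arrows are homogeneous. For $\Pi\subset\Pi_\tau$, let $G(\Pi)\subset G_\tau$ be defined in the same way with $\Z^\Pi$ in place of $\Z^{\Pi_\tau}$. Let $\alpha_{ab}\in\Z^{N-1}$ be the indicator vector of $\{k:a\le k<n+b\}$.

\begin{Prop}\label{p.model}
There are commuting endomorphisms $Z_{ab}$ of each $G_\tau\otimes\Q$, of degree $\alpha_{ab}$, with the following property. For large $p$ and every profile $\chi$ of type $\tau$, there is a graded isomorphism
\[
\cL_\chi/p\cL_\chi\cong G_\tau\otimes\F_p
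\]
which carries $x_{ab}^p$ to $Z_{ab}$. For every $\Pi\subset\Pi_\tau$, it carries the image of $\cL_\chi\cap\Q_p^\Pi$ onto $G(\Pi)\otimes\F_p$.
\end{Prop}

\begin{proof}
By \eqref{e.lattice}, sending $p^eu$ to the class of $u$ in the $e$-th summand of $G_\tau$ defines a graded isomorphism. To check the assertion about $\Pi$, choose a basis of $\Q^{\Pi_\tau}$ adapted both to the filtration and to $\Q^\Pi$. For large $p$ this is a basis of $\Z_p^{\Pi_\tau}$, and the assertion follows.

Let $G=\bigoplus_\tau G_\tau$. The arrows induce operators on $G\otimes\Q$, whose reductions are the elementary operators. By the definition of the filtration, they generate $G\otimes\Q$ from $\xi_0$. By \eqref{e.central} and Lemma \ref{l.translate}, $x_{ab}^p$ defines an endomorphism of $G\otimes\F_p$ which does not depend on the choice of profiles and which commutes with the arrows. Comparing weights shows that it has degree $\alpha_{ab}$.

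We next lift this endomorphism. The only monomial of $S$ with the weight of $x_{ab}^p$ is $x_{ab}^p$ itself. By Lemma \ref{l.poly}, the part of $G_{\tau_0}$ of degree $\alpha_{ab}$ therefore has rank one. Let $z_{ab}$ generate it. Then
\[
x_{ab}^p\xi_0=c_{ab}z_{ab}\quad\text{in }G\otimes\F_p,
\]
where $c_{ab}\in\F_p^\times$ depends on $p$. Suppose that a rational linear combination of paths kills $\xi_0$ in $G\otimes\Q$. Its reduction commutes with $x_{ab}^p$, so it kills $z_{ab}$ modulo every large prime, and hence over $\Q$. Thus there is a unique endomorphism $Z_{ab}$ of $G\otimes\Q$ which commutes with the arrows and sends $\xi_0$ to $z_{ab}$. For large $p$ we have $x_{ab}^p=c_{ab}Z_{ab}$ on $G\otimes\F_p$, since this space is also generated by $\xi_0$. In particular the $Z_{ab}$ commute.

It remains to remove the scalars. Let $I_2\subset S$ be the ideal of $2\times2$ minors. The quotient $S/I_2$ is free over $\Z$ and is a domain modulo every prime. Over $\Q$, the ideal $I_2$ is the sum of the $\gl_n$-isotypic components with at least two rows. In profile $\chi_0$ it thus corresponds to the subset $\Pi'\subset\Pi_{\tau_0}$ where $\lambda_{n2}>0$, which is independent of $p$. Let $a,b\ge2$. As $2p\le J$, the vectors $x_{ab}^px_{11}^p\xi_0$ and $x_{a1}^px_{1b}^p\xi_0$ are equal and nonzero modulo $G(\Pi')\otimes\F_p$. This holds for all large $p$, so $Z_{ab}Z_{11}\xi_0$ and $Z_{a1}Z_{1b}\xi_0$ are nonzero and proportional modulo $G(\Pi')\otimes\Q$. Rescale $Z_{ab}$ by a rational number to make them equal. The new scalars satisfy
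\[
c_{ab}c_{11}=c_{a1}c_{1b}.
\]
The $\alpha_{ab}$ with $a=1$ or $b=1$ form a basis of $\Z^{N-1}$, and $\alpha_{ab}+\alpha_{11}=\alpha_{a1}+\alpha_{1b}$. So there is a character $c:\Z^{N-1}\to\F_p^\times$ with $c(\alpha_{ab})=c_{ab}$. Multiplying our isomorphism by $c(\delta)^{-1}$ in degree $\delta$ completes the proof.
\end{proof}

\section{Applications to the Grassmannian}\label{s.grass}

\subsection{Patterns and Schubert varieties}
Let $w=(w_1<\dots<w_d)$ be a subset of $\{1,\dots,n\}$. The Schubert variety $X^w\subset\Grass(d,n)$ consists of the column spans of the $n\times d$ matrices of rank $d$ whose first $k$ rows have rank at most $r_k=\#\{i:w_i\le k\}$, for all $k$. Put
\[
m_k=\#\{i\le d:w_i\le k<n-d+i\}\quad(1\le k<n),\qquad D=\sum_km_k=\dim X^w.
\]
The $m_k$ are the lengths of the diagonals of the complement of the Young diagram of $w$ in the $d\times(n-d)$ rectangle. We assume $D\ge1$. Let $\mathcal W(w)$ be the set of words of length $D$ in which each letter $k$ occurs $m_k$ times.

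Let $A\subset S$ be generated by the $\nu=\binom nd$ maximal minors $\Delta_K$, and give these degree one. Let $A^w=A/I^w$ be the homogeneous coordinate ring of $X^w$. We need the following facts from standard monomial theory \cite[Chapters 4--6]{BV}. The group $S/A$ is torsion-free. The ring $A^w$ has a $\Z$-basis of products $\Delta_{K_1}\cdots\Delta_{K_j}$ with $w\le K_1\le\dots\le K_j$ componentwise. It is defined by linear and quadratic relations in the $\Delta_K$, and it is a domain over every field.

The space $A_j\otimes\Q$ is the $\gl_n$-isotypic component of $S\otimes\Q$ of highest weight $(j^d,0^{n-d})$, and it is irreducible. Call a pattern \textbf{rectangular} if its row $n$ has this form. Its rows $k\ge n$ are then
\begin{equation}\label{e.upper}
(J^{k-n},\,j^{N-k},\,0^{k-d}).
\end{equation}
Call it \textbf{admissible} if moreover $\lambda_{ki}=0$ whenever $i\le d$ and $k<w_i$. We use the same word for patterns of $\gl_n$ with top row $(j^d,0^{n-d})$, for any $j$.

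\begin{Lem}\label{l.schubert}
The space $I^w\otimes\Q$ is spanned by the Gelfand--Tsetlin vectors of $A\otimes\Q$ that are not admissible. For a profile of type $\tau$, the sets of rectangular and of admissible elements of $\Pi_\tau$ depend only on its marked type.
\end{Lem}

\begin{proof}
A vector which is not admissible lies, for some $k$, in a $\gl_k$-isotypic component with more than $r_k$ rows. Such a component is contained in the ideal of $(r_k+1)$-minors of the first $k$ rows \cite[Chapter 11]{BV}, so the vector lies in $I^w\otimes\Q$. The admissible patterns correspond to the semistandard tableaux of shape $(j^d)$ whose entries in row $i$ are at least $w_i$. These index the basis of $A^w_j$ above. This proves the first assertion.

A pattern is rectangular exactly when $l_{n1},\dots,l_{nd}$ are consecutive integers. This is determined by its image in $\Pi_\tau$ and by the set of empty gaps. The condition $\lambda_{ki}=0$ says that the corresponding bead has height zero on runner $N-i$.
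\end{proof}

\subsection{Decomposition formula in terms of marked types}
From now on $\beta=d\nu+n$. Let $\Sigma$ be the finite set of marked types which have an admissible pattern with $\delta_n\le d\nu$. Let $\Sigma_0\subset\Sigma$ consist of those whose beads of color $n$ lie on the same runners as in $\Lambda_0$; equivalently, $j\equiv0\pmod p$. A subscript $p$ denotes reduction modulo $p$, and $n_\sigma$ is the polynomial \eqref{e.count}.

\begin{Thm}\label{t.main}
There are finitely generated graded $A^w$-modules $M_\sigma$, $\sigma\in\Sigma$, such that for all large primes $p$,
\[
F_*A^w_p\cong\bigoplus_{\sigma\in\Sigma}M_{\sigma,p}^{\oplus n_\sigma(p)},\qquad
F_*\cO_{X^w_p}\cong\bigoplus_{\sigma\in\Sigma_0}\cM_{\sigma,p}^{\oplus n_\sigma(p)},
\]
where $\cM_\sigma$ is the sheaf associated to $M_\sigma$. For $\sigma\in\Sigma_0$ the degree of $n_\sigma$ is at most $D$. The $\sigma\in\Sigma_0$ for which it equals $D$ are in bijection with the words $\bi\in\mathcal W(w)$, and
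\[
n_\bi(p)=\binom{p-N-D-1}{D},\qquad\operatorname{rank}\cM_\bi=\prod_km_k!.
\]
\end{Thm}

\begin{example}
Let $X^w=\Grass(1,n)=\mathbb P^{n-1}$. A pattern records the partial sums of the exponents of a monomial, and its profile records the exponents modulo $p$. The words are the permutations of $1,\dots,n-1$. We have $\cM_\bi=\cO(-1-t)$, where $t$ is the number of letters $k$ such that $k+1$ precedes $k$ in $\bi$.
\end{example}

\subsubsection{Proof of Theorem \ref{t.main}}
The proof has four steps.

\noindent\textbf{Step 1: splitting by profiles.}
The Capelli elements with $k\le n$ act on $A^w_p$ in all degrees. They commute with multiplication by $p$-th powers, because $\gl_n$ acts on $A$ by derivations and because, by Lemma \ref{l.schubert}, they preserve $I^w$. Their joint generalized eigenspaces are therefore direct summands of $F_*A^w_p$.

An eigenspace is specified by the multisets of residues of the $l_{ki}$ in the rows $k\le n$. These determine $j$ modulo $p$, since $p>d$. By \eqref{e.upper} they then determine the residues in all rows. We may thus write
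\[
F_*A^w_p=\bigoplus_\chi M^\chi.
\]
For a rectangular pattern of profile $\chi$, the degree in $S$ is
\begin{equation}\label{e.degree}
dj=p\,\delta_n+\rho(\chi),\qquad -N^2<\rho(\chi)<np.
\end{equation}
Here $\rho(\chi)$ is the sum of the runner numbers of the beads of color $n$, minus the same sum for $\Lambda_0$. Use \eqref{e.degree} to grade $M^\chi$ by $\delta_n$ in all degrees. Each $\Delta_K$ acts through its $p$-th power and raises $\delta_n$ by $d$.

\noindent\textbf{Step 2: a bounded presentation.}
Let $P$ be the polynomial ring over $\F_p$ on $\nu$ variables $y_K$, mapping onto $A^w_p$. The module $F_*P$ is free on the monomials with all exponents less than $p$. The kernel of $F_*P\to F_*A^w_p$ is generated by the products of these monomials with the linear and quadratic relations. So $F_*A^w_p$ has generators and relations in degrees $j\le\nu(p-1)+2\le\nu p$. This is a statement about $\Tor^P_0$ and $\Tor^P_1$ with $\F_p$, so it passes to direct summands. By \eqref{e.degree}, for $p>N^2$ each $M^\chi$ has generators and relations in degrees $\delta_n\le d\nu$. Consequently, if $T^\chi$ denotes the part of $M^\chi$ with $\delta_n\le d\nu$, then
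\begin{equation}\label{e.present}
M^\chi\cong(P\otimes T^\chi)\big/\big\langle\,y_K\otimes u-1\otimes\Delta_K^pu\ :\ \delta_n(u)\le d\nu-d\,\big\rangle.
\end{equation}
By \eqref{e.degree} again, $T^\chi$ lies in degrees less than $(d\nu+n)p=J$ of $S$, where Lemma \ref{l.poly} applies. In particular the nonzero $M^\chi$ are those for which $\chi$ is a profile with marked type in $\Sigma$.

\noindent\textbf{Step 3: independence of $\chi$ and $p$.}
Let $\chi$ have marked type $\sigma\in\Sigma$ and type $\tau$. Let $\Pi^A_\sigma\subset\Pi_\tau$ be the set of rectangular patterns with $\delta_n\le d\nu$, and let $\Pi^I_\sigma\subset\Pi^A_\sigma$ consist of those that are not admissible. The groups $S/A$ and $A/I^w$ are torsion-free. By Lemmas \ref{l.poly} and \ref{l.schubert}, $T^\chi$ is therefore the reduction of
\[
(\cL_\chi\cap\Q_p^{\Pi^A_\sigma})\big/(\cL_\chi\cap\Q_p^{\Pi^I_\sigma}).
\]
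Proposition \ref{p.model} identifies $T^\chi$ with the reduction of $T_\sigma=G(\Pi^A_\sigma)/G(\Pi^I_\sigma)$. Since $\Delta_K(x)^p=\Delta_K(x^p)$ in characteristic $p$, it identifies $\Delta_K^p$ with $\Delta_K(Z)$. The operators $\Delta_K(Z)$ are well defined on the part of $T_\sigma\otimes\Q$ with $\delta_n\le d\nu-d$, because this is true modulo every large prime. After clearing denominators, define
\[
M_\sigma=(A^w\otimes T_\sigma)\big/\big\langle\,\Delta_K\otimes u-1\otimes\Delta_K(Z)u\ :\ \delta_n(u)\le d\nu-d\,\big\rangle.
\]
This definition does not involve $p$. As $M^\chi$ is already a module over $A^w_p$, \eqref{e.present} gives a graded isomorphism $M^\chi\cong M_{\sigma,p}$ for large $p$. Counting profiles by \eqref{e.count} proves the first decomposition. The sheaf $F_*\cO_{X^w_p}$ is associated to the part of $F_*A^w_p$ with $p\mid j$, which proves the second.

\noindent\textbf{Step 4: the leading summands.}
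In an admissible pattern, call the $D$ entries $\lambda_{ki}$ with $i\le d$ and $w_i\le k<n-d+i$ free. Every other entry equals $0$, $j$ or $J$. If $p\mid j$, its bead lies on runner $N-i$. So for $\sigma\in\Sigma_0$ there are at most $D$ essential runners $r\ge N$, and $\deg n_\sigma\le D$. Equality holds exactly when the free beads lie on distinct runners $r\ge N$ and all $D+1$ gaps are marked. Reading the colors of these beads from left to right then gives a word in $\mathcal W(w)$, which determines $\sigma$.

Conversely, fix a word, a large prime $p$, and runners for the free beads realizing this word with all gaps marked. Let $\chi$ be the resulting array of residues. The admissible patterns with top row $(j^d,0^{n-d})$ are the lattice points of $jQ$, for a polytope $Q\subset\mathbb R^D$ of dimension $D$. There are $\prod m_k!$ ways to assign the chosen runners to the free entries of the same color. For each assignment, the patterns with $j=pt$ are the points of $ptQ$ in one coset of $p\Z^D$. As $t\to\infty$, their number is asymptotic to $t^D\operatorname{vol}Q$, and so is the rank of $A^w_t$. Hence $M^\chi$ has rank $\prod m_k!$. In particular it is nonzero, so by Step 2 the word occurs in $\Sigma_0$. \qed

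\subsection{Hilbert--Kunz multiplicities and $F$-signatures of points on Schubert varieties}

\begin{Cor}\label{c.limits}
Let $v$ be a torus-fixed point of $X^w$, and let $R_p$ be the local ring of $X^w_p$ at $v$. For large $p$, the length of $R_p/\fm^{[p]}$ and the free rank of $F_*R_p$ are polynomials in $p$. Moreover,
\[
\ehk(R_p)=\frac1{D!}\sum_{\bi\in\mathcal W(w)}\mu(\cM_{\bi,v})+O(1/p),\qquad
s(R_p)=\frac1{D!}\sum_{\bi\in\mathcal W(w)}\frk(\cM_{\bi,v})+O(1/p),
\]
where $\cM_{\bi,v}$ is the stalk of $\cM_\bi\otimes\Q$ at $v$.

For the local ring of $A^w_p$ at the vertex, the length and the free rank are again polynomials in $p$ for large $p$. Its Hilbert--Kunz multiplicity and $F$-signature converge, with error $O(1/p)$, to elements of $\frac1{(D+1)!}\Z$.
\end{Cor}

\begin{proof}
Restrict the second decomposition of Theorem \ref{t.main} to the affine chart $\Delta_v\ne0$, and apply Proposition \ref{p.limit}. We have $n_\bi(p)=p^D/D!+O(p^{D-1})$, and all other multiplicities are $O(p^{D-1})$.

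For the vertex, apply Proposition \ref{p.limit} to the first decomposition. Since $F_*A^w_p$ has rank $p^{D+1}$, each $n_\sigma$ has degree at most $D+1$. If equality holds, its leading coefficient is $1/(D+1)!$.
\end{proof}

Every point of $X^w$ is a translate of a torus-fixed point by a lower triangular matrix, so the corollary covers all the singularities of $X^w$.

\begin{Cor}\label{c.det}
Let $1\le t<\min(a,b)$, and let $R_p$ be the local ring at the origin of the variety of $a\times b$ matrices of rank at most $t$ over $\F_p$. Then $\ehk(R_p)$ and $s(R_p)$ converge as $p\to\infty$. The limits are rational, with denominators dividing $(t(a+b-t))!$.
\end{Cor}

\begin{proof}
In $\Grass(b,a+b)$ take $w=(1,\dots,t,a+1,\dots,a+b-t)$ and $v=(a+1,\dots,a+b)$. In the chart $\Delta_v\ne0$, the conditions defining $X^w$ say exactly that the first $a$ rows have rank at most $t$.
\end{proof}

\begin{example}
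The $3\times3$ determinant corresponds to $w=(1,2,4)$ and $v=(4,5,6)$ in $\Grass(3,6)$. Here $(m_1,\dots,m_5)=(1,2,2,2,1)$. Each limit is $1/8!$ times a sum over $5040$ modules of rank $8$.
\end{example}

\begin{Rem}
The construction is effective. The filtrations $V^e_\tau$ are found by applying the finitely many arrows until nothing changes, and Lemma \ref{l.lattice} shows that this terminates. The operators $Z_{ab}$ are then found by linear algebra over $\Q$, and Step 3 gives presentations of the $M_\sigma$.
\end{Rem}

\subsection{Relationship with earlier results}\label{ss.previous}
For a smooth flag variety, the tilting bundles of Bezrukavnikov and Mirkovi\'c \cite{BM} describe Frobenius pushforwards of line bundles in a way that is independent of large $p$. That theory applies in all Lie types. It does not directly give Theorem \ref{t.main}, because Frobenius pushforward does not commute with restriction to a Schubert variety. The extra information we need is the position of the Schubert ideal inside each summand, and this is supplied by the last assertion of Proposition \ref{p.model}.

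For $\Grass(2,n)$, the results of \cite{RSV} are more precise than ours: they identify the indecomposable summands and treat all powers of Frobenius. The cone over $\Grass(2,4)$ is a quadric of dimension five. By \cite{GM} its limit Hilbert--Kunz multiplicity is $17/15=136/5!$, in agreement with Corollary \ref{c.limits}.

Finally, Schubert varieties are Cohen--Macaulay, so the summands $\cM_{\bi,p}$ are maximal Cohen--Macaulay sheaves. The number of generators of such a sheaf at $v$ is at most its rank times the multiplicity of $X^w$ at $v$. Each $\mu(\cM_{\bi,v})$ is therefore at most $\prod m_k!$ times the number of reduced excited Young diagrams attached to $w$ and $v$ in \cite{GK}. It would be interesting to have a rule for $\mu(\cM_{\bi,v})$ itself in terms of these diagrams.

\end{document}
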